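# Braid groups and the perverse equivalences of $SL(2,q)$ in its defining characteristic

Claude

*Autonomous unpublished manuscript*

### Abstract

We study derived equivalences between the full defect blocks of $SL_2(p^n)$, $n\ge2$, in characteristic $p$. Wong found a perverse autoequivalence exchanging these blocks. We show that it is central in a group which acts faithfully on the derived category and contains, with index $p^n-1$, a product of $n$ braid groups of type $B_{\lfloor p/2\rfloor}$.

We then prove that this group, together with shifts and Morita equivalences, accounts for every perverse equivalence whose order on the simple modules refines Wong's.

## 1 Introduction

Once two blocks are known to be derived equivalent, one would like to know in how many ways. For $SL_2(q)$ in defining characteristic, Broué's abelian defect conjecture was proved by Okuyama [Ok] and Yoshii [Yo]. Wong [W2] showed that their equivalences are compositions of perverse equivalences in the sense of Chuang and Rouquier [ChR]. Much less is known about self-equivalences.

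Let $\mathbb F$ be algebraically closed of characteristic $p$, let $q=p^n$ and $G=SL_2(q)$, and let $H$ be the normaliser of a Sylow $p$-subgroup $P$. Write $\mathbb B$ for the sum of the full defect blocks of $\mathbb FG$. There are two such blocks for odd $p$ and one for $p=2$. We assume $n\ge2$. For $n=1$ the blocks are Brauer tree algebras, whose derived Picard groups are known [VZ].

**Definition 1.1.** Let $N=\mathbb Z/n$. The simple $\mathbb B$-modules $S_a$ are indexed by the tuples of digits $a\in\{0,\dots,p-1\}^N$ other than $(p-1,\dots,p-1)$.

- The *partner* of a digit $c\le p-2$ is $c'=p-2-c$.
- Put $I(a)=\{j:a_j=p-1\}$. For $I\subsetneq N$, the *stratum* $I$ consists of the $S_a$ with $I(a)=I$.
- Write $S_a\prec S_b$ if $I(a)\supsetneq I(b)$.
- Let $r_j(I)$ be the largest $r\ge0$ with $j-1,\dots,j-r\in I$.

The main theorem of [W1] gives a non-trivial perverse autoequivalence of $D^b(\mathbb B)$, which exchanges the blocks when $p$ is odd. Wong shows that it and its Frobenius conjugates are perverse relative to $\prec$. In this article we determine all perverse equivalences between full defect blocks relative to any order refining $\prec$.

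Let $\mathfrak B$ be the Artin group of type $B_{\lfloor p/2\rfloor}$, with central Garside element $\Delta$. Let $\mathcal G$ be generated by $\mathfrak B^n$ and central elements $F_j$, $j\in N$, subject to
$$F_{j+1}=\Delta_jF_j^{\,p},$$
where $\Delta_j$ is $\Delta$ in the $j$th factor. We prove two theorems.

1. The group $\mathcal G$ acts faithfully on $D^b(\mathbb B)$, even modulo shifts and Morita equivalences, and it is generated by equivalences perverse relative to refinements of $\prec$ (Theorem 4.2). Wong's functor is $F_0^{-1}$, up to Morita equivalence.
2. Every equivalence between full defect blocks which is perverse relative to a refinement of $\prec$ is an element of $\mathcal G$, unique up to a shift and a Morita equivalence (Theorem 4.4).

For $p\le3$ we have $\mathcal G\cong\mathbb Z^n$, so Wong's functors generate everything. For $p\ge5$ the group $\mathcal G$ contains a product of $n$ non-abelian free groups.

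We do not determine the whole derived Picard group, which is larger (Section 5.1). For $p=2$ we can replace perversity by the assumption that the subcategories defined by the strata are preserved (Corollary 4.9). For odd $p$ we do not know whether this is possible.

The proofs describe $D^b(\mathbb B)$ as an orbit category built from $n$ copies of the homotopy category of graded $\mathbb F[x]/(x^p)$-modules. They do not use the theorems of [W1], [Ok] or [Yo]. The braid action on a single copy comes from work of Iyama–Zhang [IZ], Geuenich [Ge] and Sauter [Sa], and is Koszul dual to that of Khovanov and Seidel [KS]. Miemietz and Turner [MT] used the latter to obtain braid actions on blocks of Schur algebras $S(2,r)$, and our construction is a cyclic analogue of theirs. Recognising a derived category from the stable images of its simple modules is the method of Okuyama and Rickard [Ri]. We were also guided by the geometric description of $SL_2(2^n)$ through the McKay correspondence, due to Rouquier and Sebestean [Ro, §2.5].

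Functors are composed from right to left. We write $\mathrm{Hom}^m(X,Y)=\mathrm{Hom}(X,Y[m])$, and "generated" refers to thick subcategories. Triangulated categories carry their natural dg enhancements and functors respect them. In particular, derived equivalences are given by two-sided tilting complexes.

## 2 Categories and Equivalences

### 2.1 Perverse equivalence

Let $A$ be a symmetric algebra with no simple block and $J$ a set of simple modules. Let $\mathcal D_J\subseteq D^b(A)$ be the subcategory generated by $J$. Choose an idempotent $e$ killing exactly the simple modules in $J$, and put $A_J=eAe$. This algebra is again symmetric with no simple block, and $D^b(A)/\mathcal D_J\simeq D^b(A_J)$. We write $X\equiv Y \bmod J$ for an isomorphism in this quotient.

Let $\mathcal P_J$ be the subcategory generated by $Ae$. It consists of the perfect complexes left orthogonal to $\mathcal D_J$.

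**Definition 2.1** ([ChR], [DS]). An equivalence $\Phi:D^b(A)\to D^b(A')$ is *perverse* relative to a partial order $<$ on the simple $A$-modules if there are a bijection $S\mapsto S^\Phi$ of simple modules and integers $\pi(S)$ such that
$$\Phi S\equiv S^\Phi[\pi(S)] \mod \{T^\Phi:T<S\}.$$

Such an equivalence is also perverse relative to every refinement of $<$.

**Lemma 2.2.** *Let $S\notin J$. Suppose $\Phi\mathcal D_J=\mathcal D_{J'}$ and $\Phi\mathcal D_{J\cup\{S\}}$ is generated by simple modules. Then $\Phi S\equiv S'[\pi]\bmod J'$ for some simple $S'$ and some $\pi$.*

**Proof.** Comparing Grothendieck groups shows that just one simple module $S'$ is added to $J'$. Over $A'_{J'}$, all composition factors of $\Phi S$ are $S'$. If there were more than one, a map from the top of the highest cohomology to the socle of the lowest would give a non-zero, non-invertible self-map of degree $\le0$. The object $S$ has none. ∎

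**Lemma 2.3.** *Let $\Theta$ be an autoequivalence of $D^b(A)$ fixing each module in $J$. Let $S\notin J$ be simple, with $\Theta S$ stably isomorphic to $S$.*

*(a) We have $\Theta S\cong S$ in $D^b(A)/\mathcal P_J$.*

*(b) If $\Theta S\equiv S\bmod J$, then $\Theta S\cong S$.*

**Proof.** Put $Y=\Theta S$. For $T\in J$ and $m\le0$ we have $\mathrm{Hom}^m(Y,T)=0=\mathrm{Hom}^m(T,Y)$.

For (a), represent $Y$ by a bounded complex without contractible summands, whose terms are projective apart from one summand $S$ of $Y^0$. Suppose the projective cover of $T\in J$ is a summand of $Y^j$. If $j\ge0$, projection onto its top is a non-zero morphism $Y\to T[-j]$, by minimality. If $j<0$, its socle gives a non-zero morphism $T[-j]\to Y$. Both are impossible, so the projective terms lie in $\mathcal P_J$.

For (b), the cohomology of $Y$ outside degree zero has composition factors in $J$, so it vanishes by the same orthogonality. The module $Y$ then has exactly one composition factor outside $J$, and none from $J$ in its top or socle. ∎

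### 2.2 Orbit categories

We write $\boxtimes$ for the tensor product of enhanced triangulated categories over $\mathbb F$, and we take idempotent completions without comment. The Künneth formula holds, and $\boxtimes$ commutes with Verdier quotients. We use Drinfeld's model of such a quotient [Dr], which adjoins a contracting homotopy of degree $-1$ to each object killed.

If a group $\Psi$ acts coherently on $\mathcal T$, the orbit category $\mathcal T/\Psi$ is generated by the image of $\mathcal T$, and
$$\mathrm{Hom}_{\mathcal T/\Psi}(X,Y)=\bigoplus_{\psi\in\Psi}\mathrm{Hom}_{\mathcal T}(\psi X,Y).$$
This construction is a homotopy colimit [Ch], [FKQ]. It is therefore functorial and commutes with quotients by invariant subcategories. If $\Psi$ is normal in a group acting on $\mathcal T$, the quotient group acts on $\mathcal T/\Psi$. We call $X\in\mathcal T$ a *lift* of its image.

**Lemma 2.4.** *If $X,Y\in\mathcal T$ become isomorphic in $\mathcal T/\Psi$ and have endomorphism ring $\mathbb F$ there, then $\psi X\cong Y$ for some $\psi\in\Psi$.*

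**Proof.** The morphism spaces between them in $\mathcal T/\Psi$ are one-dimensional. So the isomorphism and its inverse each lie in a single summand. ∎

**Lemma 2.5.** *For $i=1,2$, let $\mathcal T_i$ be generated by objects $X^i_a$, and let $\rho_i:\mathcal T_i\to\mathcal S$ satisfy $\rho_1X^1_a\cong\rho_2X^2_a$. Suppose that $\mathrm{Hom}^m(X_a^i,X_b^i)$ vanishes for $m<0$, is spanned by identities for $m=0$, and is mapped bijectively by $\rho_i$ for $m\ge0$. Then there is an equivalence $\mathcal T_1\simeq\mathcal T_2$, compatible with the $\rho_i$, which sends $X_a^1$ to $X_a^2$.*

**Proof.** Pass to strictly unital minimal $A_\infty$-models of the three full subcategories on these objects, and to strictly unital functors [Se, Chapter I]. The operation $m_k$ has degree $2-k$ and the $k$th component of a functor has degree $1-k$. Both therefore send $k$ arguments of positive degree to a morphism of positive degree. So the morphisms of degree $\ge0$ in the model of $\mathcal S$ form an $A_\infty$-subcategory, and each $\rho_i$ is an isomorphism onto it. Now take perfect modules. ∎

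## 3 Representations of $G$ and $H$

### 3.1 $\mathbb FG$-modules and $\mathbb FH$-modules

Let $R=\mathbb F[x]/(x^p)$, graded with $x$ in degree 2, and write $M(w)_i=M_{i+w}$. For $0\le a\le p-1$, let $V_a$ be the uniserial module with a basis in degrees $-a,-a+2,\dots,a$. Its twists are the indecomposable graded modules. The module $V_{p-1}$ is projective, and $\Omega V_a=V_{a'}(-p)$ for $a\le p-2$. We have
$$\mathrm{Hom}(V_a(-w),V_b)\ne0\iff |a-b|\le w\le a+b\ \text{ and }\ w\equiv a+b \pmod 2. \tag{1}$$
A non-zero map here factors through a projective exactly when $w\ge2p-2-a-b$. Hence
$$\underline{\mathrm{Hom}}^m(V_a(-w),V_b)\neq0\ \Longrightarrow\ 0\le w+pm\le p-2. \tag{2}$$

Let $\Lambda=R^{\otimes n}=\mathbb F[x_j:j\in N]/(x_j^p)$. It is graded by $\mathbb Z^n$, with basis $(e_j)_{j\in N}$. Put $X_a=\bigotimes_jV_{a_j}$.

Write $P=\{u(t):t\in\mathbb F_q\}$. The element $-\sum_{t\ne0}t^{-p^j}u(t)$ acts on $S_a$ as the raising operator of the $j$th factor in Steinberg's tensor product theorem. The Steinberg module is free of rank one over $\mathbb FP$, so these elements identify $\mathbb FP$ with $\Lambda$.

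Thus $\mathbb FH$-modules are $\Lambda$-modules graded by $\mathbb Z/(q-1)$, where $e_j\mapsto p^j$. The kernel of $\mathbb Z^n\to\mathbb Z/(q-1)$ has basis $pe_j-e_{j+1}$, $j\in N$. Forgetting part of the grading turns $X_a$ into the restriction $M_a$ of $S_a$. It turns the twist $(\lambda)$ into tensoring with a one-dimensional module $U_\lambda$.

Since $P$ is a trivial intersection subgroup, restriction identifies the stable categories of $\mathbb B$ and $\mathbb FH$. For odd $p$, the block of $S_a$ is given by the parity of $\sum a_j$. Replacing a digit by its partner changes this parity.

### 3.2 Braids and triangles in the homotopy category

Let $\mathcal L$ be the bounded homotopy category of graded $R$-modules. It is the graded derived category of the Auslander algebra $\mathfrak a$ of $R$, which has global dimension two. The $V_a$ are the indecomposable projective $\mathfrak a$-modules, with idempotents $\epsilon_a$.

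Let $s_a\in\mathcal L$ be the simple top of $V_a$. For $a\le p-2$ it is the almost split sequence ending in $V_a$. So it is acyclic, and it is left and right orthogonal to all twists of $V_b$ for $b\ne a$.

**Theorem 3.1** ([IZ], [Ge, §6], [Sa, Theorem 1.1]). *The ideals $\mathfrak i_a=\mathfrak a(1-\epsilon_a)\mathfrak a$, $0\le a\le p-2$, are two-sided tilting complexes. For a reduced expression of $w\in\mathfrak S_p$, multiplication identifies the derived tensor product of the corresponding $\mathfrak i_a$ with an ideal $\mathfrak i_w$ depending only on $w$. In the resulting action of the braid group on $p$ strands, only the identity fixes every indecomposable projective module.*

We need this action to be coherent, and trivial on the graded derived category of $R$. The functor from $\mathcal L$ to that category is given by the bimodule $\epsilon_{p-1}\mathfrak a$. Consider pairs consisting of a graded two-sided tilting complex $T$ and an isomorphism $\epsilon_{p-1}T\cong\epsilon_{p-1}\mathfrak a$. Neither $T$ nor $\epsilon_{p-1}\mathfrak a$ has negative self-extensions, and both have graded automorphism group $\mathbb F^\times$. So such a pair has a contractible space of automorphisms, and the pairs form an ordinary group acting coherently. The inclusions $\mathfrak i_w\subseteq\mathfrak a$ define pairs and are compatible with multiplication. Hence the braid relations hold in this group.

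For $K\subseteq\{0,\dots,p-2\}$, let $\Delta_K$ be the positive lift of the longest element $w_K$ of the corresponding parabolic subgroup. Let $\mathcal N_K$ be the quotient of $\mathcal L$ by the twists of the $V_c$ with $c\notin K$. We omit the subscript when $K=\{0,\dots,p-2\}$.

Let $\mathfrak i_K$ be the ideal generated by the $\epsilon_c$ with $c\notin K$. In $\mathcal N_K$ the modules $V_a(w)$ have no morphisms of positive degree. Those of degree zero form $\Pi_K=\mathfrak a/\mathfrak i_K$. This is a product of preprojective algebras of type $A$, so it is self-injective.

**Lemma 3.2.** *The braid $\Delta_K$ fixes $V_a$ for $a\notin K$. If $a$ lies in a maximal interval $[s,t]$ of $K$, put $a^*=s+t-a$ and $h=t-s+2$. Then, with $V_{-1}=0$,*
$$\Delta_KV_a\cong\big[\,V_{a^*}(-h)\to V_{s-1}(s-1-a)\oplus V_{t+1}(a-t-1)\,\big],$$
*in degrees $-1$ and $0$. Every morphism $V_b(w)[r]\to V_a$ in $\mathcal N_K$ with $r\ge0$ factors through $\Delta_K^rV_a$.*

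**Proof.** We have $\mathfrak i_{w_K}\supseteq\mathfrak i_K$, and $\mathfrak i_{w_K}\mathfrak i_a=\mathfrak i_{w_K}$ for every $a\in K$. So the right module $\mathfrak i_{w_K}/\mathfrak i_K$ has no simple quotient, and the two ideals are equal.

Thus $\Delta_KV_a$ is the functor of maps to $V_a$ which factor through modules $V_c$ with $c\notin K$. These are the maps which factor through the sum of the inclusion of $V_{s-1}$ and the surjection from $V_{t+1}$. That sum has kernel $V_{a^*}(-h)$, which gives the displayed resolution.

The cone of $\Delta_KV_a\to V_a$ is a $\Pi_K$-module. It is right orthogonal to the objects killed in $\mathcal N_K$, so it receives no morphism there from $V_b(w)[r]$ with $r>0$. Since $\Delta_KV_a\cong V_{a^*}(-h)[1]$ in $\mathcal N_K$, the last claim follows by induction. ∎

In particular $\Delta V_a\cong V_{a'}(-p)[1]$ in $\mathcal N$. Conjugation by $\Delta$ induces $a\mapsto a'$ on the generators of the braid group. By [Mi, Corollary 4.4], the centraliser of $\Delta$ is the Artin group $\mathfrak B$ of type $B_{\lfloor p/2\rfloor}$, with standard generators $\Delta_{\{a,a'\}}$. It contains $\Delta_K$ whenever $K$ is closed under taking partners. From now on we consider only such $K$.

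**Definition 3.3.** Let $\mathcal C=\mathcal L^{\boxtimes n}$. This is the homotopy category of bounded complexes of sums of the modules $X_a(\lambda)$, which we call *generators*. Let $\mathcal Q$ be its quotient by the free $\Lambda$-modules, and let $\mathcal S$ be the stable category of graded $\Lambda$-modules.

The group $\mathfrak B^n\times\mathbb Z^n$ acts on $\mathcal Q$ by braids and twists. The functor $\mathcal Q\to\mathcal S$ is equivariant, with braids acting trivially on $\mathcal S$. Let $\Psi\cong\mathbb Z^n$ be the central subgroup with basis
$$\psi_j=\Delta_j\cdot(pe_j-e_{j+1}),\qquad j\in N.$$
Then $\mathcal G=(\mathfrak B^n\times\mathbb Z^n)/\Psi$, and $F_j$ is the class of $e_j$. We write $\psi^d=\prod\psi_j^{d_j}$ and $F^\lambda=\prod F_j^{\lambda_j}$.

For $I\subsetneq N$, let $\mathcal Q_I$ be generated by the $X_a(\lambda)$ with $I(a)\supseteq I$, and $\mathcal Q_I^\circ$ by those with $I(a)\supsetneq I$. Put $\Lambda_I=\bigotimes_{j\in I}R$. Then
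$$\mathcal Z_I:=\mathcal Q_I/\mathcal Q_I^\circ\simeq\mathcal N^{\boxtimes(N\setminus I)}\boxtimes\mathrm{per}\,\Lambda_I,$$
where $\mathrm{per}$ denotes graded perfect complexes.

**Lemma 3.4.** *Let $I(a)=I$. In $\mathcal Z_I$ we have*
$$X_a(\lambda)\cong\psi^dX_b[\pi_I(\lambda)],\qquad \pi_I(\lambda)=\sum_j\lambda_jp^{\,r_j(I)}.$$
*Here $\lambda\mapsto d$ is an automorphism of $\mathbb Z^n$. The tuple $b$ is obtained from $a$ by taking partners at a set of positions depending only on $I$ and $\lambda \bmod 2$. Consequently $\mathcal Q_I$ is generated by the $\psi^dX_b$ with $I(b)\supseteq I$.*

**Proof.** For $j\in I$ we have $\psi_jX_a\cong X_a(pe_j-e_{j+1})$. For $j\notin I$ we have $\psi_jX_a\cong X_b(-e_{j+1})[1]$ in $\mathcal Z_I$, where $b$ has $a_j'$ in place of $a_j$.

So, modulo $\Psi$, the twist by $e_{j+1}$ equals the twist by $pe_j$ if $j\in I$. If $j\notin I$, it equals $[1]$ together with a change of digit. Since $I\ne N$, these relations reduce every $e_j$ to $[p^{r_j(I)}]$, and the $n$ twists occurring above form a basis of $\mathbb Z^n$. The last claim follows by descending induction on $I$. ∎

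### 3.3 Extension lemmas

For bounded complexes $X,Y$ of graded modules, let $\mathbf pY$ be a projective resolution of $Y$. There are natural maps
$$\mathsf T\to\mathsf K\to\mathsf D.$$
Here $\mathsf T=\mathrm{Hom}^*(X,\mathbf pY)$ and $\mathsf K=\mathrm{Hom}^*(X,Y)$ are taken in the homotopy category, and $\mathsf D=\mathrm{Hom}^*(X,Y)$ is taken in the derived category.

The stupid truncations of $\mathbf pY$ are cofinal among perfect complexes over $Y$. Hence $\mathsf T\to\mathsf K$ fits into a long exact sequence whose third term is $\mathrm{Hom}^*(X,Y)$ in the homotopy category modulo perfect complexes. Likewise $\mathsf T\to\mathsf D$ has third term $\underline{\mathrm{Hom}}^*(X,Y)$. The spaces $\mathsf T,\mathsf K,\mathsf D$ satisfy the Künneth formula.

**Lemma 3.5.** *Let $w=u-pd$ with $u,d\in\mathbb Z$, and take $X=\Delta^dV_a(-w)$ and $Y=V_b$.*

*(a) If $u\ge0$, then $\mathsf K\to\mathsf D$ is bijective.*

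*(b) If $u<0$, then $\mathsf T\to\mathsf K$ is bijective.*

*(c) The space $\mathsf T$ lies in degrees $\le0$ and vanishes unless $w\ge2p-2-a-b$.*

**Proof.** For a module $M$, the space $\mathrm{Hom}^*_{\mathcal N}(M,Y)$ is the cohomology of $\mathrm{Hom}(M,\mathrm{cone}(\mathbf pY\to Y))$. It equals $\underline{\mathrm{Hom}}^m(M,Y)$ in degrees $m\le0$ and vanishes for $m>0$.

Now $X\cong\Omega^dV_a(-w)[d]$ in $\mathcal N$. So $\mathrm{Hom}^*_{\mathcal N}(X,Y)$ is the part of $\underline{\mathrm{Hom}}^*(X,Y)$ in degrees $m\le d$. By (2), a non-zero stable morphism of degree $m$ has $0\le u+p(m-d)\le p-2$. So $m\le d$ if and only if $u\ge0$. The long exact sequences give (a) and (b).

Projective modules are injective, so in computing $\mathsf T$ we may replace $X$ by $V_a(-w)$. This module lies in degrees $\le a+w$, while the terms of $\mathbf pV_b$ have socles in degrees $\ge2p-2-b$. This gives (c). ∎

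**Proposition 3.6.** *Let $S_a,S_b$ be simple $\mathbb B$-modules and $d\in\mathbb Z^n$. Then $\mathrm{Hom}^m_{\mathcal Q}(\psi^dX_a,X_b)$ vanishes for $m<0$. For $m\ge0$ it maps bijectively to $\mathrm{Hom}^m_{\mathcal S}(\psi^dX_a,X_b)$.*

**Proof.** The $j$th tensor factor is the situation of Lemma 3.5 with $(u,d)=(d_{j-1},d_j)$. Put $w_j=d_{j-1}-pd_j$.

Suppose first that all $d_j\ge0$. By (a), $\mathrm{Hom}^*_{\mathcal Q}=\mathrm{Hom}^*_{\mathcal S}$. We have $\sum w_j\le0$ and some $a_j\le p-2$, so $\mathsf T=0$ by (c). Hence both spaces equal $\mathsf D$, which vanishes in negative degrees.

Suppose next that some $d_j<0$. If all are negative, then $\mathrm{Hom}^*_{\mathcal Q}=0$ by (b). Otherwise $d_{j-1}<0\le d_j$ for some $j$. Then $w_j<0$, so $\mathsf T=\mathsf K=0$ by (b) and (c), and again $\mathrm{Hom}^*_{\mathcal Q}=0$. It remains to show that $\mathrm{Hom}^m_{\mathcal S}=0$ for $m\ge0$.

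For $m=0$, the sum of these spaces over all $d$ is $\underline{\mathrm{Hom}}_G(S_a,S_b)$. This is spanned by identities, which have $d=0$.

For $m>0$ the space is the sum of the $\bigotimes_j\mathrm{Ext}^{m_j}(V_{a_j}(-w_j),V_{b_j})$ with $\sum m_j=m$. By (1) and (2), in a non-zero term each $j$ satisfies one of the following:

- $m_j=0$ and $0\le w_j\le2p-2$;
- $m_j>0$, $w_j<0$ and $w_j\not\equiv-1\pmod p$.

At an index where $d_j$ is least we have $2p-2\ge w_j\ge(1-p)d_j$, so all $d_j\ge-2$. If $d_j=-2$, then $w_j\le2p-2$ forces $d_{j-1}=-2$. If $d_j=-1$, then $w_{j+1}\equiv-1\pmod p$ forces $w_{j+1}=p-1$ and $d_{j+1}=-1$. In either case $d$ is constant and negative. Then all $w_j>0$ and $m=0$, a contradiction. ∎

The next two lemmas are needed only for the classification.

**Lemma 3.7.** *If $I(a)=I$ and $I(b)\not\subseteq I$, then $X_a(\lambda)$ and $X_b(\nu)$ are orthogonal, in both directions, in $\mathcal Q/\mathcal Q_I^\circ$.*

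**Proof.** Let $X$ be a bounded complex of generators which are projective in the positions $j\in I$. Replace the factors of $X_b(\nu)$ in these positions by projective resolutions. This does not change the morphisms from $X$ in the homotopy category.

So any morphism $X\to X_b(\nu)$ factors through a stupid truncation of the new complex. That truncation lies in $\mathcal Q_I^\circ$, because $b_j=p-1$ for some $j\notin I$. Every roof from $X_a(\lambda)$ to $X_b(\nu)$ has such an $X$ as its apex, so it represents zero. Linear duality gives the other direction. ∎

**Lemma 3.8.** *Let $r\ge1$, and let $\Sigma$ be a set of $r$-tuples of digits containing every tuple with a digit $p-1$. Let $\overline{\mathcal L}$ be the quotient of $\mathcal L^{\boxtimes r}$ by all $X_c(\lambda)$ with $c\in\Sigma$. Suppose $W\in\mathcal L^{\boxtimes r}$ is indecomposable, not acyclic, and non-zero in $\overline{\mathcal L}$. Then*
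$$\bigoplus_{c,\lambda}\mathrm{Hom}^*_{\overline{\mathcal L}}(X_c(\lambda),W)\quad\text{and}\quad\bigoplus_{c,\lambda}\mathrm{Hom}^*_{\overline{\mathcal L}}(W,X_c(\lambda))$$
*are both infinite-dimensional.*

**Proof.** By duality it suffices to treat the first space. In the unbounded derived category of $\mathfrak a^{\otimes r}$, take the localisation triangle $W''\to W\to Q$. Here $W''$ lies in the localising subcategory generated by the objects killed, and $Q$ is right orthogonal to them. By [Ne], the first space is the total cohomology of $Q$.

Suppose it is finite-dimensional. Then $Q$ is a finite extension of shifts and twists of the simple modules $\boxtimes_j s_{c_j}$ with $c\notin\Sigma$. These are compact, acyclic, and left orthogonal to the objects killed. So $Q$ is acyclic and the map $Q\to W''[1]$ vanishes.

Thus $Q$ is a summand of $W$, which forces $Q=0$. Then $W$ vanishes in $\overline{\mathcal L}$, a contradiction. ∎

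## 4 Autoequivalences of the derived category of $SL_2(q)$

### 4.1 Main construction and proof

**Proposition 4.1.** *There is an equivalence $\mathcal Q/\Psi\simeq D^b(\mathbb B)$, compatible with the functors to the stable category of $\mathbb FH$. It sends $X_a$ to $S_a$ and $\boxtimes_js_{a_j}$ to the projective cover of $S_a$.*

**Proof.** The group $\Psi$ acts on $\mathcal S$ through the kernel of $\mathbb Z^n\to\mathbb Z/(q-1)$. So $\mathcal S/\Psi$ embeds in the stable category of $\mathbb FH$. By Lemma 3.4 and Proposition 3.6, the objects $X_a$ of $\mathcal Q/\Psi$ satisfy the hypotheses of Lemma 2.5. So do the objects $S_a$ of $D^b(\mathbb B)$. This gives the equivalence.

The object $\boxtimes_j s_{a_j}$ is acyclic, so morphisms into it can be computed in $\mathcal C$. Suppose $\psi^dX_b$ has a non-zero morphism to a shift of it. Choose $j$ with $a_j\le p-2$. The $j$th factor can be computed in $\mathcal N$, where the source is a shift of some $V_c(-d_{j-1})$. Hence $d_{j-1}=0$.

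In factor $j-1$ the source is now $V_{b_{j-1}}(-d_{j-2})$, so $d_{j-2}=0$. Continuing around $N$ gives $d=0$, and then $b=a$ and the shift is zero. In that case the morphism space is one-dimensional. This characterises the injective hull of $S_a$, which is also its projective cover. ∎

Hence $\mathcal G$ acts on $D^b(\mathbb B)$. Write $\Delta_{K,j}$ for $\Delta_K$ in the $j$th factor.

**Theorem 4.2.** *The action of $\mathcal G$ on $D^b(\mathbb B)$ has the following properties.*

*(a) The class of $(\beta,\lambda)$ induces $U_\lambda\otimes-$ on the stable category. For odd $p$ it exchanges the two blocks exactly when $\sum\lambda_j$ is odd.*

*(b) The functor $F^\lambda$ is perverse relative to $\prec$, with perversity $\pi_{I(a)}(\lambda)$ at $S_a$. The functor $\Delta_{K,j}$ is perverse relative to a total order refining $\prec$. It fixes $S_a$ if $a_j\notin K$. Otherwise it has perversity $1-hp^{\,r_j(I(a))}$ at $S_a$, where $h$ is attached to $a_j$ as in Lemma 3.2.*

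*(c) If $g\in\mathcal G$, $s\in\mathbb Z$, and $g[s]$ sends all simple modules of one block to simple modules, then $g=1$ and $s=0$.*

For (c) we need the following.

**Lemma 4.3.** *Suppose the class of $(\beta,\lambda)$ sends each simple module of a block $B$ in the stratum $I=N\setminus\{i\}$ to a shift of a simple module. Then $\beta_i$ is a power of $\Delta$.*

**Proof.** By Lemma 3.4 we may assume $\lambda=0$. We work in $\mathcal Q_I=\mathcal N\boxtimes\mathrm{per}\,\Lambda_I$. Let $c$ be the $i$th digit of a simple module of $B$ in this stratum. By Lemmas 2.4 and 3.4, $\beta_iV_c\boxtimes\Lambda_I$ is a shift of a generator. Applying $\mathbb F\otimes_{\Lambda_I}-$ shows that $\beta_iV_c$ is, in $\mathcal N$, a shift of an indecomposable module.

Braids act trivially on the stable category, so $\beta_iV_c\cong\Delta^{k(c)}V_c$ in $\mathcal N$ for some $k(c)$. Since $\beta_i$ commutes with $\Delta$, this holds for $c'$ too, and hence for all $c\le p-2$.

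There are non-zero morphisms $V_c\to V_{c\pm1}(1)$ in $\mathcal N$, and modules have no morphisms of positive degree there. So $k(c\pm1)\le k(c)$, and $k$ is constant.

Put $\gamma=\Delta^{-k}\beta_i$. The non-projective summands in a minimal complex are detected by morphisms to the $s_b$, $b\le p-2$, and these can be computed in $\mathcal N$. So the minimal complex $\gamma V_c$ has projective terms apart from one summand $V_c$ in degree zero. It is also quasi-isomorphic to $V_c$, so it equals $V_c$. Now $\gamma=1$ by Theorem 3.1. ∎

**Proof of Theorem 4.2.** Part (a) is the equivariance of $\mathcal Q\to\mathcal S$. The statement on $F^\lambda$ is Lemma 3.4.

For $\Delta_{K,j}$, order the strata compatibly with $\prec$, and within each stratum put first the $S_a$ with $a_j\notin K$. These are fixed. For the other $a$, Lemma 3.2 shows that $\Delta_{K,j}X_a$ is $X_b(-he_j)[1]$, where $b$ has $a_j^*$ in place of $a_j$. This holds modulo generators $X_c(\nu)$ with $c_j\notin K$ and $I(c)\supseteq I(a)$. Lemma 3.4 now gives (b).

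In (c), Lemma 4.3 and the relations $\Delta_j=F_{j+1}F_j^{-p}$ show that $g=F^\lambda$ for some $\lambda$. Every stratum meets every block, so $\pi_I(\lambda)+s=0$ for all $I\subsetneq N$. Comparing $I=\emptyset$ with $I=\{j-1\}$ gives $(p-1)\lambda_j=0$. Hence $\lambda=0$ and $s=0$. ∎

**Remark.** A perverse equivalence is determined up to Morita equivalence by its filtration and perversity function [ChR]. So (b) identifies the functor of [W1] with $F_0^{-1}$. The subgroup $\mathfrak B^n$ is the kernel of the map $\mathcal G\to\mathbb Z/(q-1)$ given by (a).

### 4.2 Classification of perverse equivalences

**Theorem 4.4.** *Let $B,B'$ be full defect blocks of $\mathbb FG$, possibly equal. Let $\Phi:D^b(B)\to D^b(B')$ be perverse relative to a total order refining $\prec$. Then there is a unique pair $(g,s)\in\mathcal G\times\mathbb Z$ such that*
$$\Phi\cong\mu\circ g[s]$$
*for a Morita self-equivalence $\mu$ of $B'$. If $\Phi$ is perverse relative to $\prec$ itself, then $g=F^\lambda$ for some $\lambda$.*

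Call an autoequivalence *stably trivial* if it fixes every simple module in the stable category. We first reduce to this case. We then construct $g$ from the minimal strata, and finally show that the other strata leave no further freedom. Let $\sigma$ denote the Frobenius twist.

**Lemma 4.5.** *For suitable integers $t,k,s$, the functor $\sigma^{-t}\Phi F_0^k[s]$ is a stably trivial autoequivalence of $D^b(B')$.*

**Proof.** Composing with $F_0$ if necessary, we may assume $B=B'$. The Brauer correspondent of $B$ is isomorphic to $\mathbb F[P\rtimes E]$, where $E$ is cyclic and acts freely on $P\setminus\{1\}$. By Carlson and Rouquier [CaR, Corollary 3.3], every stable self-equivalence of Morita type of such an algebra is a Morita equivalence composed with a power of $\Omega$. After a shift, then, $\Phi$ acts stably as an automorphism $\phi$ of this basic algebra. We may assume that $\phi$ permutes the vertices of its quiver.

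The vertices are the weights $\nu\in\mathbb Z/(q-1)$ of the block, and the arrows are $x_j:\nu\to\nu+2p^j$. The only monomials in $\Lambda$ with the weight of $x_j$ are $x_j$ and, for odd $p$, $x_j\prod_ix_i^{(p-1)/2}$. So $\phi$ sends the arrow $x_j$ at $\nu$ to a unit of $\Lambda$ times the arrow $x_{\tau_\nu(j)}$ at $\phi(\nu)$, for some permutation $\tau_\nu$ of $N$.

The relations $x_ix_j=x_jx_i\ne0$ give $\tau_{\nu+2p^i}(j)=\tau_\nu(j)$ for $j\ne i$, and hence also for $j=i$. Thus $\tau=\tau_\nu$ is constant. With $t=\tau(0)$ we get $\phi(\nu)=p^t\nu+\nu_0$, and then $\tau(j)=j+t$.

Each twist of $M_a$ is the quotient of an indecomposable projective by the powers $x_j^{a_j+1}$. So $\phi$ acts on these modules as $\sigma^t$ composed with a fixed twist. A power of $F_0$ cancels that twist. ∎

For the rest of this section, all simple modules lie in one fixed block $B$. Given a total order on each stratum, an *$I$-segment* is a set consisting of all $S_a$ with $I(a)\supsetneq I$ and an initial segment of the stratum $I$. Consider the following condition on an autoequivalence $\Theta$ of $D^b(B)$.

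$(*)$ For some total orders on the strata, and every $I$-segment $J$, we have $\Theta\mathcal D_J=\mathcal D_{J'}$, where $J'$ consists of all $S_a$ with $I(a)\supsetneq I$ and part of the stratum $I$.

If $\Theta$ satisfies $(*)$, so does $\Theta^{-1}$.

**Lemma 4.6.** *A stably trivial $\Theta$ which is perverse relative to a total order refining $\prec$ satisfies $(*)$.*

**Proof.** We use descending induction on $I$. We may thus assume that $\Theta$ preserves the subcategory $\mathcal D^\circ$ generated by the $S_a$ with $I(a)\supsetneq I$.

Let $J$ be an $I$-segment meeting the stratum $I$. Let $J^+$ be the smallest initial segment of the total order containing it. Each $S_b\in J^+\setminus J$ has $I(b)\not\subseteq I$. By Lemma 3.7, modulo $\mathcal D^\circ$ the category $\mathcal D_{J^+}$ is the orthogonal sum of $\mathcal D_J$ and $\mathcal D_{J^+\setminus J}$.

By perversity, $\Theta\mathcal D_{J^+}$ is generated by simple modules. Modulo $\mathcal D^\circ$ each of them is indecomposable or zero, so it lies in one of the two summands. Hence $\Theta\mathcal D_J=\mathcal D_{J'}$ for some $J'$.

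By stable triviality, each $S_c\in J'$ lies in the subcategory of the stable category generated by $J$. So $M_c$ is free over $\mathbb F[x_j]/(x_j^p)$ for all $j\in I$, which means $I(c)\supseteq I$. ∎

**Lemma 4.7.** *Let $\Theta$ be stably trivial and satisfy $(*)$. Let $I=N\setminus\{i\}$. Then some $\beta_i$ in the $i$th copy of $\mathfrak B$ has $\Theta S\cong\beta_iS$ for all $S$ in the stratum $I$.*

**Proof.** We go through the stratum in order, composing $\Theta$ on the left with braids. Suppose $\Theta$ fixes an initial segment $J$ and satisfies $(*)$ for this stratum. Let $S$ be the next module. By Lemma 2.2, $\Theta S\equiv S'[\pi]\bmod J$. By Lemma 2.3(a), $S$ and $S'[\pi]$ are stably isomorphic over $B_J$.

Let $K$ consist of the digits $c\le p-2$ such that neither $c$ nor $c'$ is the $i$th digit of a module in $J$. We claim that
$$S'[\pi]\equiv\Delta_{K,i}^{\,r}S \mod J\quad\text{for some } r\in\mathbb Z.$$
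Granting this, $\Delta_{K,i}^{-r}\Theta$ fixes $J\cup\{S\}$ by Lemma 2.3(b). It still satisfies $(*)$ for this stratum, because $\Delta_{K,i}$ fixes $J$ and sends the other modules of the stratum to shifts of simple modules modulo $J$. So the induction continues.

The claim is clear if $\pi=0$. Exchanging $S$ and $S'$ if necessary, assume $\pi>0$. The space $\mathrm{Ext}^\pi_{B_J}(S,S')$ equals the stable morphism space, which is one-dimensional. So the stable isomorphism comes from a single morphism $f:X\to X'$ between lifts of $S$ and $S'[\pi]$ in $\mathcal N_K\boxtimes\mathrm{per}\,\Lambda_I$.

By Lemma 3.4, both lifts are shifted generators. By Lemma 3.2, $f$ factors through a morphism $f_0:X\to\Delta_{K,i}^rX'$ between generators with the same shift. Thus $f_0$ is a homomorphism between indecomposable projective modules for the self-injective algebra $\Pi_K\otimes\Lambda_I$.

If $f_0$ were not invertible, it would not be injective. Then $fz=0$ for some non-zero morphism $z$ from a shifted generator to $X$. But $z$ gives a non-zero morphism between shifted simple $B_J$-modules, which stays non-zero in the stable category, where $f$ is invertible. So $f_0$ is invertible, and the claim follows. ∎

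**Lemma 4.8.** *With $\Theta$ and the $\beta_i$ as in Lemma 4.7, put $g=(\beta_i)_{i\in N}$. Then $\Theta S\cong gS$ for every simple module $S$.*

**Proof.** The braid $\beta_j$ fixes $S_a$ when $a_j=p-1$, so the assertion holds on the minimal strata. Let $S=S_a$ lie in a stratum $I$ with $|N\setminus I|\ge2$, and let $J$ be the $I$-segment preceding $S$. By induction, $g^{-1}\Theta$ fixes $J$.

Then $g\mathcal D_J=\Theta\mathcal D_J=\mathcal D_{J'}$, and so $g\mathcal P_J=\mathcal P_{J'}$. By Lemma 2.2, $\Theta S\equiv S'[\pi]\bmod J'$. By Lemma 2.3(a), $gS$ and $S'[\pi]$ are stably isomorphic over $B_{J'}$. By Lemma 2.3(b), it suffices to prove that $gS\equiv S'[\pi]\bmod J'$.

*Step 1: passing to lifts.* Let $\overline{\mathcal Z}$ be the quotient of $\mathcal Z_I$ by the $\psi^dX_c$ with $S_c\in J'$. The object $W=\boxtimes_j\beta_jV_{a_j}$ lifts $gS$. Projective modules have lifts by Proposition 4.1, so Lemma 2.4 applies to the stable category of $B_{J'}$. Hence $S'[\pi]$ has a lift $X=X_b(\nu)[s]$ which is isomorphic to $W$ modulo lifts of perfect complexes.

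A perfect complex has only a finite-dimensional space of morphisms to and from all shifts of simple modules. So, as $Y$ ranges over any set of generators of $\overline{\mathcal Z}$,
$$\bigoplus_Y\mathrm{Hom}^*(Y,X)=0\ \Longrightarrow\ \dim\bigoplus_Y\mathrm{Hom}^*(Y,W)<\infty. \tag{3}$$
The same holds for morphisms in the other direction.

Since each $x_j$ has even degree, all these categories split into $2^n$ summands according to the parity of the grading. The objects $W$ and $X$ lie in the same summand. By Lemma 3.4, the set of generators killed is closed under twists by $2\mathbb Z^n$. On this summand we may therefore regard $\overline{\mathcal Z}$ as the quotient by all twists of the $X_c$, for $c$ in some set $\Sigma$.

*Step 2: the object $W$ involves only the twist $\nu$.* Fix $l\in N$. By (1), a non-zero homomorphism between generators cannot decrease the $l$th coordinate of the twist. If it preserves that coordinate, it also preserves the $l$th digit. Drinfeld's construction retains both properties.

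So $\overline{\mathcal Z}$ has a semi-orthogonal decomposition into the subcategories $\overline{\mathcal Z}_t$ generated by the $X_c(\lambda)$ with $\lambda_l=t$. Let $\mathcal Z'$ be the tensor product of the factors of $\mathcal Z_I$ other than the $l$th. Each $\overline{\mathcal Z}_t$ is a product, over the $l$th digit $u$, of the quotients of $\mathcal Z'$ by the tuples of $\Sigma$ with that digit. In each of these quotients, the component $W_t$ of $W$ is a sum of shifts of $\boxtimes_{j\ne l}\beta_jV_{a_j}$.

Suppose $W_t\ne0$ for some $t>\nu_l$, and take $t$ maximal. For the generators $Y$ of $\overline{\mathcal Z}_t$ we have
$$\mathrm{Hom}^*(Y,X)=0,\qquad\mathrm{Hom}^*(Y,W)=\mathrm{Hom}^*(Y,W_t).$$
By (3), the space $\bigoplus_Y\mathrm{Hom}^*(Y,W_t)$ is finite-dimensional.

On the other hand, $\mathcal Z'$ has at least one factor $\mathcal N$, because $|N\setminus I|\ge2$. The tensor product of the $\beta_jV_{a_j}$ over these factors has endomorphism ring $\mathbb F$ and is not acyclic. The factors $\mathrm{per}\,R$ only tensor the morphism spaces with a non-zero space. So Lemma 3.8 says that the space is infinite-dimensional, a contradiction.

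Taking $t$ minimal and using morphisms out of $W$ excludes $t<\nu_l$ in the same way. As $l$ was arbitrary, $W$ lies in the subcategory generated by the $X_c(\nu)$.

*Step 3: conclusion.* That subcategory is semisimple, with the non-zero $X_c(\nu)$ as orthogonal simple objects. The object $W$ is indecomposable in $\overline{\mathcal Z}$, because $g$ induces an equivalence $D^b(B_J)\simeq D^b(B_{J'})$. So $W$ is a shifted generator.

Both $W$ and $X$ now lift shifts of simple modules. In one direction, the stable isomorphism between them has non-negative degree, so it comes from a non-zero morphism in $\overline{\mathcal Z}$. By semisimplicity this morphism is invertible. Hence $gS\equiv S'[\pi]\bmod J'$. ∎

**Proof of Theorem 4.4.** Let $\Phi_1=\sigma^{-t}\Phi F_0^k[s]$ be as in Lemma 4.5. The functor $F_0$ is perverse relative to $\prec$ and preserves the strata. So $\Phi_1$ is still perverse relative to a total order refining $\prec$.

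By Lemma 4.6, $\Phi_1$ satisfies $(*)$, and hence so does $\Phi_1^{-1}$. By Lemmas 4.7 and 4.8, there is $g_1\in\mathfrak B^n$ such that $g_1^{-1}\Phi_1^{-1}$ fixes every simple module. It is therefore a Morita equivalence $\mu_1$, and
$$\Phi\cong\sigma^t\mu_1^{-1}\circ g_1^{-1}F_0^{-k}[-s].$$

Uniqueness follows from Theorem 4.2(c). If $\Phi$ is perverse relative to $\prec$, it sends the modules in minimal strata to shifts of simple modules, and so does $g$. Lemma 4.3 then gives $g=F^\lambda$. ∎

**Corollary 4.9.** *(a) Let $p\le3$. The equivalences in Theorem 4.4 are exactly the functors $\mu F^\lambda[s]$. Their perversity functions are exactly*
$$S_a\mapsto s+\sum_j\lambda_jp^{\,r_j(I(a))},\qquad(\lambda,s)\in\mathbb Z^{n+1}.$$

*(b) Let $p=2$. Suppose an autoequivalence of $D^b(\mathbb B)$ preserves, for each $j$, the subcategory generated by the $S_a$ with $a_j=1$. Then it has the form $\mu F^\lambda[s]$.*

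**Proof.** For $p\le3$ we have $\mathfrak B=\langle\Delta\rangle$, which gives (a). In (b) the functor also preserves the intersections of these subcategories and the subcategories they generate. So it preserves $\mathcal D_J$ for every set $J$ closed downwards under $\prec$. Each stratum has one element, so the functor is perverse by Lemma 2.2. ∎

## 5 Examples

### 5.1 $SL_2(4)$

The simple modules are $S_{00}$, $S_{10}$ and $S_{01}$. On them, $F_0^xF_1^y[s]$ has perversities
$$x+y+s,\qquad x+2y+s,\qquad 2x+y+s.$$
So every perversity function gives a self-equivalence. For $SL_2(8)$, by contrast, Corollary 4.9 selects a lattice of rank four among the functions on seven simple modules.

This example also shows that some hypothesis on the order is needed in Theorem 4.4. The projective cover $P_{10}$ of $S_{10}$ has a two-dimensional endomorphism ring. Its spherical twist fixes the other two simple modules and sends $S_{10}$ to $(\mathrm{rad}\,P_{10})[1]$. This twist is perverse relative to an order with $S_{10}$ on top. It is not of the form $\mu g[s]$, since every such functor sends $S_{10}$ to a shift of a simple module.

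### 5.2 $SL_2(25)$

Here $\mathfrak B$ is generated by $\tau=\Delta_{\{0,3\}}$ and $\upsilon=\Delta_{\{1,2\}}$, with $(\tau\upsilon)^2=(\upsilon\tau)^2=\Delta$. Theorem 4.2 gives the following perversities at $S_a$.

| | $a_0\in\{0,3\}$, $a_1\ne4$ | $a_0\in\{1,2\}$, $a_1\ne4$ | $a_0\in\{0,3\}$, $a_1=4$ | $a_0\in\{1,2\}$, $a_1=4$ | $a_0=4$ |
|---|---|---|---|---|---|
| $F_0$ | 1 | 1 | 5 | 5 | 1 |
| $F_1$ | 1 | 1 | 1 | 1 | 5 |
| $\tau_0$ | −1 | 0 | −9 | 0 | 0 |
| $\upsilon_0$ | 0 | −2 | 0 | −14 | 0 |
| $\Delta_0$ | −4 | −4 | −24 | −24 | 0 |

For instance, $\tau_0$ fixes $S_{(2,4)}$ and sends $S_{(0,4)}$ to the cone of a morphism $S_{(0,4)}[-10]\to S_{(2,4)}[-5]$. The functors $\tau_0$ and $\upsilon_0$ do not commute, and neither lies in the group generated by Wong's functors. The relations $F_1=\Delta_0F_0^5$ and $F_0=\Delta_1F_1^5$ show that Wong's equivalence $F_0^{-1}$ is a 24th root of the central braid $\Delta_0^5\Delta_1$.
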